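\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\let\c@subsection\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}
\renewcommand{\thesubsection}{\thethm}

\newcommand{\ph}{\varphi}
\newcommand{\ma}{\mathcal}
\newcommand{\la}{\longrightarrow}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
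\newcommand{\MCD}{\operatorname{MCD}}
\newcommand{\ST}{\operatorname{ST}}
\newcommand{\rk}{\operatorname{rk}}

\subjclass[2020]{14J60, 14E30, 14J26, 14J35}
\title[Stability chambers and Mori chambers, via conics]{Stability chambers and Mori chambers for vector bundles on a degree one del Pezzo surface, via conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent Let $S$ be any smooth complex del Pezzo surface of degree $1$, with canonical class $K$. For an ample $L\in\Pic(S)$, let $M_L$ be the moduli space of Gieseker $L$-semistable sheaves on $S$ of rank $2$ with $c_1=-K$ and $c_2=2$. Mukai \cite{Mukai} discovered that one of these spaces is the blow-up $X$ of $\pr^4$ at $8$ points. Building on his work, Casagrande, Codogni and Fanelli proved that the birational geometry of $M_L$ can be read off from $S$.

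Their statement involves two cones $\Pi$ and $\ma{E}$ in $H^2(S,\R)$ (see \ref{cones}), the stability fan $\ST(S)$, supported on $\ma{E}$ (see \ref{chambers}), and the determinant map $\rho\colon\Pic(S)\to\Pic(M_L)$ (see \ref{defrho}).

\begin{thm}[\cite{CCF}, Th.~1.3; see \S\ref{secfan}]\label{main}
Let $L\in\Pic(S)$ be an ample class lying in $\Pi$. Then $M_L$ is a Mori dream space, and:
\begin{enumerate}[$(a)$]
\item $\rho\colon H^2(S,\R)\to H^2(M_L,\R)$ is an isomorphism;
\item $\rho(\ma{E})=\Eff(M_L)$ and $\rho(\Pi)=\Mov(M_L)$;
\item $\rho$ carries $\ST(S)$ onto the Mori chamber decomposition $\MCD(M_L)$.
\end{enumerate}
\end{thm}

This is the central theorem of \cite{CCF}; the description of the cones of the Fano model, the Torelli theorems and the computation of the automorphism groups given there are built on it. Our purpose is to give it a simpler proof.

The original argument goes through $X$. It identifies $X$ with a moduli space via Gale duality, computes $\rho$ in coordinates, and uses the Weyl group to import the description of $\Eff(X)$ from \cite{CT}. The positivity of $\rho(L)$ comes from Li's morphism to the moduli space of slope semistable sheaves \cite{Li}, and the Mori dream property from \cite{CT} or \cite{BCHM}. The two fans are compared by crossing one wall at a time, using the flips and blow-ups of \cite{Qin,FQ}. Araujo, Castravet, Kaur and Martinelli \cite{ACKM} have recently extended the strategy of Gale duality and wall-crossing to the blow-up of $\pr^n$ at $n+4$ points. In \cite{BDPS} the decomposition for $X$ is taken from \cite{Mukai,CCF} and reinterpreted in terms of Weyl orbits of curves.

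The proof below uses none of these results, and $X$ does not appear in it. We take as known the classical geometry of $S$, the existence and formal properties of moduli spaces and determinant line bundles, and the description of the fan $\MCD$ of a Mori dream space. There are three ingredients.

\subsection*{A. The semistability cone of a bundle}
Instead of fixing a polarization and describing the semistable bundles, we fix a bundle $F$ and describe the cone $\sigma(F)$ of nef classes for which it is slope semistable. The following is the new point of the paper; its proof is a short computation in $\Pic(S)$.

\begin{thm}[see \ref{proofkey}]\label{key}
Let $F$ be a rank $2$ vector bundle on $S$ with $c_1(F)=-K$ and $c_2(F)=2$. Then $\sigma(F)$ is generated by the classes of conics that it contains.
\end{thm}

Each conic $C$ gives a section $\theta_C$ of $\rho(C)$, a determinant, which is non-zero at $[F]$ when $C\in\sigma(F)$. By Th.~\ref{key}, the monomials in the $\theta_C$'s then supply all the positivity that we need. These sections are analogues of Barth's equation for jumping lines \cite{Barth}. Detecting semistability by theta functions is an idea of Faltings for curves \cite{Faltings}, and $\sigma(F)$ plays the role of an orbit cone in geometric invariant theory \cite{BH}.

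\subsection*{B. One scheme containing all the moduli spaces}
In \S\ref{secmoduli} we glue the spaces $M_L$ into a smooth non-separated scheme $\MM$, an open part of the space of simple sheaves of \cite{AK}. The complement of $M_L$ in $\MM$ is a finite union of projective spaces of extensions. These spaces are well known from \cite{Qin,Mukai}. We need their dimensions, but neither their normal bundles nor the structure of any wall-crossing.

\subsection*{C. Test curves}
In \S\ref{secdet} we compute the degree of $\rho(P)$ on lines in the spaces of extensions, and on pencils of elementary transformations along a $(-1)$-curve. The latter imitate the Hecke curves of \cite{NR}; compare also \cite[pp.~9--10]{Mukai}. The sections $\theta_C$ bound the cones of divisors from inside, these curves bound them from outside, and in \S\ref{secfan} we check that the bounds agree.

\section{Preliminaries on del Pezzo surfaces of degree $1$ and walls}
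\subsection{Curves on $S$}\label{classical}
We use the terminology of \cite{CCF}, and the following classical facts, for which see \cite[Ch.~8]{Dolgachev}. We have $K^2=1$, and $K^\perp\subset\Pic(S)\cong\Z^9$ is a negative definite $E_8$-lattice. The cone $\Nef(S)$ is defined by the inequalities $L\cdot\ell\geq0$, where $\ell$ runs over the $240$ $(-1)$-curves.

A {\bf conic} is a smooth fiber $C$ of a conic bundle $S\to\pr^1$, or its class; there are $2160$ such classes, and $C^2=0$, $-K\cdot C=2$. A {\bf cubic} is the pull-back $h$ of $\ol_{\pr^2}(1)$ under a birational morphism $S\to\pr^2$; there are $17280$ cubics, and $h^2=1$, $-K\cdot h=3$. Given $h$, we write $e_1,\dotsc,e_8$ for the exceptional curves, and $C_i:=h-e_i$. Every conic has $h\cdot C\geq1$, with equality exactly for $C_1,\dotsc,C_8$. Every $(-1)$-curve occurs as $e_1$ for some cubic.

Let $L\in\Pic(S)$ be nef and non-zero. If $L^2=0$, then $L$ is a multiple of a conic. If $L^2>0$, the irreducible curves orthogonal to $L$ are disjoint $(-1)$-curves, and $L$ is the pull-back of an ample class from the del Pezzo surface obtained by contracting them.

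\subsection{The cones $\ma{E}$ and $\Pi$}\label{cones}
Let $\ma{E}\subset\Nef(S)$ be the convex cone generated by the conics, and set
\begin{align*}
\Pi&:=\{L\in\Nef(S)\mid L\cdot(2C+K)\geq0\text{ for every conic }C\},\\
\ma{E}'&:=\{L\in\Nef(S)\mid L\cdot(2h+K)\geq0\text{ for every cubic }h\}.
\end{align*}
We have $\ma{E}\subseteq\ma{E}'$ because $h\cdot C\geq1$, and $\Pi\subseteq\ma{E}'$ because $2h+K=(2C_1+K)+2e_1$. The class $-K$ is interior to $\Pi$. The equality $\ma{E}=\ma{E}'$ will come out of Prop.~\ref{codim}.

\subsection{Walls}
A {\bf wall class} is a class $\xi=2B+K$, with $B\in\Pic(S)$, which has $\xi^2=-7$ and is orthogonal to some ample real class. The hyperplane $\xi^\perp$ is a {\bf wall}. Setting $d=d(\xi):=-K\cdot B$, we have
\begin{equation}\label{numerics}
B^2=d-2,\qquad\chi(\ol_S(B))=d,\qquad -K\cdot\xi=2d-1.
\end{equation}
The opposite of a wall class is a wall class, and $d(-\xi)=1-d(\xi)$.

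\begin{lemma}\label{walls}
The wall classes are the classes $\pm(2B+K)$, where $B$ is a $(-1)$-curve, a conic, or a cubic. For every wall class $\xi$ we have $h^1(\ol_S(-\xi))=d(\xi)+2$.
\end{lemma}
\begin{proof}
Let $\xi=2B+K$ be a wall class. As $\xi\neq0$ is orthogonal to an ample class, neither $-\xi$ nor $K+\xi$ is effective. Hence $h^1(\ol_S(-\xi))=-\chi(\ol_S(-\xi))=d+2$. In particular $d\geq-2$, and applying this to $-\xi$ gives $d\leq3$.

After a change of sign we may assume that $d\in\{1,2,3\}$. Then $B+dK\in K^\perp$ has square $-2$, $-4$, $-8$ respectively. The $E_8$-lattice has $240$, $2160$, $17520$ such vectors \cite[Ch.~4, \S8.1]{CS}. They are all accounted for by taking for $B$ the $(-1)$-curves, the conics, the cubics, and the $240$ non-nef classes $2\ell-K$. The last case is excluded, since $\xi=4\ell-K$ would be effective.

Conversely, $2e_1+K$, $2C+K$, $2h+K$ have square $-7$, and are orthogonal to the ample classes $-2K+C_2$, $-2K+3C$, $-K+5h$ respectively.
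\end{proof}

\subsection{Chambers and the stability fan}\label{chambers}
A {\bf chamber} is a connected component of the complement of the walls in the ample cone. There are finitely many. The cones $\Pi$ and $\ma{E}'$ have non-empty interior and are cut out of $\Nef(S)$ by walls, so each is a union of closures of chambers. The {\bf stability fan} $\ST(S)$ consists of the closures of the chambers contained in $\ma{E}$, and of their faces. By Lemma \ref{walls}, this is the fan defined in \cite{CCF}.

By \eqref{numerics}, $-K$ lies on no wall. Thus for every ample class $L$ there is a chamber $\ma{C}(L)$ containing $L-\varepsilon K$ for all small $\varepsilon>0$. If $L\in\Pi$, then $\ma{C}(L)\subset\Pi$.

\section{Rank $2$ vector bundles on $S$: the semistability cone}
\noindent In this section we work with one sheaf at a time, and prove Th.~\ref{key}. Call a sheaf $F$ on $S$ {\bf admissible} if it is torsion-free of rank $2$, with $c_1(F)=-K$ and $c_2(F)=2$; then $\chi(F)=1$. Given a nef real class $L$, we say that $F$ is $\mu_L$-semistable if $2L\cdot c_1(A)\leq-K\cdot L$ for every rank one subsheaf $A\subset F$.

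We begin with an application of Riemann--Roch. The inequality in $(b)$ is due to Mukai \cite[p.~9]{Mukai} for $L$ ample.

\begin{lemma}\label{RR}
Let $F$ be admissible and $\mu_L$-semistable, with $L$ nef and non-zero. Then:
\begin{enumerate}[$(a)$]
\item $F$ is locally free;
\item for every cubic $h$ there is an injection $\ol_S(-K-h)\to F$, and $L\cdot(2h+K)\geq0$;
\item if $L=C$ is a conic, then $H^i(C,F\otimes\omega_C)=0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $G:=F^{\vee\vee}$ is $\mu_L$-semistable, and $G^\vee\cong G(K)$. Let $n$ be the length of $G/F$. For $B\in\Pic(S)$, a non-zero section of $G(K+B)$ is an injection $\ol_S(-K-B)\to G$, so it can exist only if $L\cdot(2B+K)\geq0$. Note that $L\cdot K<0$. Hence for $B$ nef we have $h^2(G(K+B))=h^0(G(K-B))=0$, and Riemann--Roch reads
$$h^0(G(K+B))-h^1(G(K+B))=B^2+n.$$
For $B=0$ the first term vanishes, so $n=0$ and $F(K)$ has no cohomology. This gives $(a)$. Taking $B=h$ gives $(b)$. For $B=L=C$ the first term vanishes again, since $C\cdot(2C+K)=-2$; so $F(K+C)$ has no cohomology. Now $(c)$ follows from the sequence $0\to F(K)\to F(K+C)\to F\otimes\omega_C\to0$.
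\end{proof}

\begin{definition}[the semistability cone]
Let $F$ be an admissible bundle. A saturated rank one subsheaf of $F$ is a line bundle, and gives an exact sequence
\begin{equation}\label{seq}
0\la\ol_S(-K-B)\la F\la\ma{I}_Z(B)\la0
\end{equation}
with $Z$ finite. Let $\Xi(F)$ be the set of classes $\xi=2B+K$ arising in this way. The nef classes $L$ for which $F$ is $\mu_L$-semistable form the convex cone
$$\sigma(F):=\{L\in\Nef(S)\mid L\cdot\xi\geq0\text{ for every }\xi\in\Xi(F)\}.$$
\end{definition}

\begin{lemma}\label{Xi}
Let $F$ be an admissible bundle, and let $\xi\in\Xi(F)$ come from \eqref{seq}.
\begin{enumerate}[$(a)$]
\item We have $\xi^2\geq-7$. If $\xi$ is orthogonal to an ample class, then $Z=\emptyset$ and $\xi$ is a wall class. Hence $\xi$ has a constant non-zero sign on each chamber, and $\sigma(F)$ contains every chamber that it meets.
\item If $\xi'\in\Xi(F)$ comes from a different subsheaf, then $\xi+\xi'$ is effective or zero, and it is zero only if \eqref{seq} splits.
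\item All but finitely many classes in $\Xi(F)$ are effective. Hence $\sigma(F)$ is rational polyhedral.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The equality $c_2(F)=2$ gives $\xi^2=-7+4\operatorname{length}(Z)$. Moreover $\xi^2=4B\cdot(B+K)+1\equiv1\pmod 8$. If $\xi$ is orthogonal to an ample class, then $\xi^2<0$ by the Hodge index theorem, so $\xi^2=-7$ and $Z=\emptyset$.

$(b)$ Write $\xi'=2B'+K$. The composition $\ol_S(-K-B')\to F\to\ol_S(B)$ is a non-zero section of $\ol_S(B+B'+K)$, and $2(B+B'+K)=\xi+\xi'$. If this class is zero, the composition is an isomorphism and splits \eqref{seq}.

$(c)$ If $-K\cdot\xi\geq7$, then $\chi(\ol_S(\xi))=1+\frac12(\xi^2-K\cdot\xi)\geq1$ and $h^0(\ol_S(K-\xi))=0$, so $\xi$ is effective. On the other hand $-K\cdot\xi$ is bounded below on $\Xi(F)$, because the slopes of the subsheaves of $F$ are bounded above. As $K^\perp$ is negative definite, only finitely many classes have $\xi^2\geq-7$ and a given value of $K\cdot\xi$.
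\end{proof}

\subsection{Proof of Th.~\ref{key}}\label{proofkey}
Let $L\in\Pic(S)$ generate an extremal ray of $\sigma(F)$. By \ref{classical} it is enough to show that $L^2=0$, so suppose that $L^2>0$. Let $\ell_1,\dotsc,\ell_r$ be the irreducible curves orthogonal to $L$, let $V\subset H^2(S,\R)$ be their span, and let $S\to S'$ be their contraction. Set $\Xi_L:=\Xi(F)\cap L^\perp$.

Among the inequalities defining $\sigma(F)$, those which are equalities at $L$ are given by $\ell_1,\dotsc,\ell_r$ and $\Xi_L$. Since $L$ is extremal, $V$ and $\Xi_L$ must span the $8$-dimensional space $L^\perp$. By Lemma \ref{Xi}$(b)$, the sum of two distinct elements of $\Xi_L$ is effective or zero; being orthogonal to $L$, it lies in $V$. Therefore $8\leq r+1$. So $S'$ has Picard number at most $2$, and it is $\pr^2$, $\mathbb{F}_1$ or $\pr^1\times\pr^1$.

In the first two cases $L=ah+bC_1$ for some cubic $h$, with $a>0$ and $b\geq0$. Then $L\cdot(2h+K)=-a<0$, against Lemma \ref{RR}$(b)$.

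In the third case $r=7$, so there is some $\xi\in\Xi_L$ outside $V$. If $C,C'$ are the pull-backs of the two rulings, then $L=aC+bC'$ with $a,b>0$, and $K=-2C-2C'+\sum_i\ell_i$. Write $\xi=xC+yC'+\sum_im_i\ell_i$. Since $\xi\equiv K\pmod2$, the seven integers $m_i$ are odd, so
$$-7\leq\xi^2=2xy-\sum_im_i^2\leq2xy-7.$$
Thus $xy\geq0$. Together with $0=L\cdot\xi=ay+bx$, this forces $x=y=0$. Hence $\xi\in V$, a contradiction.\qed

\section{Moduli spaces: gluing, special loci, non-emptiness}\label{secmoduli}
\noindent In this section we realize all the spaces $M_L$ as open subsets of one smooth scheme, and estimate the dimension of their complements.

\begin{lemma}\label{gieseker}
Let $L\in\Pic(S)$ be ample. An admissible sheaf $F$ is Gieseker $L$-semistable if and only if it is Gieseker $L$-stable, if and only if it is a bundle with $\ma{C}(L)\subset\sigma(F)$.
\end{lemma}
\begin{proof}
Each condition implies that $F$ is $\mu_L$-semistable. So by Lemma \ref{RR}$(a)$ we may assume that $F$ is a bundle with $L\in\sigma(F)$, and test the three conditions on the sequences \eqref{seq}. If $L\cdot\xi>0$, none of them is violated. If $L\cdot\xi=0$, then $Z=\emptyset$ and $\xi$ is a wall class. By \eqref{numerics}, the reduced Hilbert polynomial of $\ol_S(B)$ minus that of $F$ is the constant $d(\xi)-\frac12=-\frac12K\cdot\xi$. This is non-zero, and its sign is the sign of $\xi$ on $\ma{C}(L)$.
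\end{proof}

\subsection{The scheme $\MM$}\label{glue}
By Lemma \ref{gieseker}, $M_L$ depends only on $\ma{C}=\ma{C}(L)$. We denote it by $M_{\ma{C}}$; it is a projective scheme, whose points are the admissible bundles with $\ma{C}\subset\sigma(F)$. These are stable, hence simple, and $\Ext^2(F,F)=\Hom(F,F(K))^\vee=0$. So $M_{\ma{C}}$ is empty or smooth of pure dimension $1-\chi(F,F)=4$. Since $\chi(F)=1$, it has a universal bundle. For these standard facts see \cite[\S\S4.3, 4.5, 4.6]{HL}.

For a family $\ma{F}$ of such bundles on $S\times T$, with projection $\pi$ to $T$, twisting by a line bundle $N$ from $T$ multiplies $\det R\pi_*\ma{F}$ by $N$. Hence $M_{\ma{C}}$ represents the functor of families endowed with a trivialization of $\det R\pi_*\ma{F}$, and such pairs have no non-trivial automorphisms. Stability is an open condition \cite[Prop.~2.3.1]{HL}. Therefore the schemes $M_{\ma{C}}$, together with their universal bundles, glue along the open subsets parametrizing the same bundles.

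We obtain a smooth, non-separated scheme $\MM=\bigcup_{\ma{C}}M_{\ma{C}}$, of finite type and pure dimension $4$, and a bundle $\ma{U}$ on $S\times\MM$. The points of $\MM$ are the admissible bundles $F$ such that $\sigma(F)$ has non-empty interior. A family of such bundles over $T$ induces a morphism $T\to\MM$, and is the pull-back of $\ma{U}$ up to a line bundle from $T$.

\subsection{Special loci}
For a wall class $\xi=2B+K$, let $\pr_\xi$ be the projective space of lines in $\Ext^1(\ol_S(B),\ol_S(-K-B))=H^1(\ol_S(-\xi))$. It carries the universal non-split extension
\begin{equation}\label{univext}
0\la\ol_S(-K-B)\boxtimes\ol_{\pr_\xi}(1)\la\ma{F}\la\ol_S(B)\boxtimes\ol_{\pr_\xi}\la0,
\end{equation}
which is a family of admissible bundles. By Lemma \ref{walls}, $\dim\pr_\xi=d(\xi)+1$:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\xi&2h+K&2C+K&2\ell+K&-2\ell-K&-2C-K&-2h-K\\\hline
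\pr_\xi&\pr^4&\pr^3&\pr^2&\pr^1&\text{a point}&\emptyset
\end{array}
\end{equation}

\begin{lemma}\label{special}
Let $\xi$ be a wall class, and let $\ma{C}$ be a chamber on which $\xi$ is positive, whose closure contains an ample class $L\in\xi^\perp$. Then \eqref{univext} defines an injective morphism $\pr_\xi\to M_{\ma{C}}$.
\end{lemma}
\begin{proof}
Let $F$ be a member of the family, and let $\xi'$ come from a saturated subsheaf other than the given one. By Lemma \ref{Xi}$(b)$ we have $L\cdot\xi'=L\cdot(\xi+\xi')>0$, so $\xi'$ is positive on $\ma{C}$. Hence $\ma{C}\subset\sigma(F)$. Moreover $\xi'\neq\xi$, so $F$ determines its subsheaf $\ol_S(-K-B)$, and thus the extension class up to a scalar.
\end{proof}
Such a chamber exists for every wall class $\xi$, so we regard $\pr_\xi$ as a subset of $\MM$, not necessarily closed.

\begin{proposition}[\cite{Mukai}, p.~9]\label{P4}
Let $h$ be a cubic, and set $\ma{C}_h:=\ma{C}(-K+5h)$. Then $M_{\ma{C}_h}=\pr_{2h+K}\cong\pr^4$.
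\end{proposition}
\begin{proof}
The class $2h+K$ is orthogonal to $L:=-K+5h$ and positive on $\ma{C}_h$, so Lemma \ref{special} gives an injective morphism $\pr_{2h+K}\to M_{\ma{C}_h}$. Let $[F]\in M_{\ma{C}_h}$. By Lemma \ref{RR}$(b)$, $F$ contains $\ol_S(-K-h)$. This subsheaf has the same $L$-slope as $F$, so it is saturated, and the quotient is $\ol_S(h)$ by Lemma \ref{Xi}$(a)$. The extension does not split, as $F$ is simple. Thus the morphism is bijective, and it is an isomorphism because $M_{\ma{C}_h}$ is smooth.
\end{proof}

\begin{proposition}\label{codim}
The scheme $\MM$ is irreducible and rational, and $\Pi\subseteq\ma{E}=\ma{E}'$. Moreover, for every chamber $\ma{C}$:
\begin{enumerate}[$(a)$]
\item $\MM\smallsetminus M_{\ma{C}}$ is the union of the $\pr_\xi$ such that $\xi$ is negative on $\ma{C}$;
\item $M_{\ma{C}}\neq\emptyset$ if and only if $\ma{C}\subset\ma{E}$;
\item if $\ma{C}\subset\Pi$, then $\MM\smallsetminus M_{\ma{C}}$ has codimension at least $2$.
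\end{enumerate}
\end{proposition}
\begin{proof}
If $[F]\in M_{\ma{C}'}\smallsetminus M_{\ma{C}}$, some $\xi\in\Xi(F)$ is negative on $\ma{C}$ and positive on $\ma{C}'$. It vanishes on an ample class, so $[F]\in\pr_\xi$ by Lemma \ref{Xi}$(a)$ and the simplicity of $F$. This gives one inclusion in $(a)$, and the other is clear.

By $(a)$ and \eqref{table}, the dimension of $\MM\smallsetminus M_{\ma{C}}$ is at most $3$ if $\ma{C}\subset\ma{E}'$, and at most $2$ if $\ma{C}\subset\Pi$. This gives $(c)$, and shows that $M_{\ma{C}}$ is dense in $\MM$ when $\ma{C}\subset\ma{E}'$; it is then non-empty, since $\MM\neq\emptyset$ by Prop.~\ref{P4}. Conversely, if $[F]\in M_{\ma{C}}$, then $\ma{C}\subset\sigma(F)\subseteq\ma{E}\subseteq\ma{E}'$ by Th.~\ref{key}. Hence $\ma{E}=\ma{E}'$, and $(b)$ holds. Finally, $M_{\ma{C}_h}\cong\pr^4$ is non-empty, hence dense in $\MM$.
\end{proof}

\section{The determinant map}\label{secdet}
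\noindent In this section we define the line bundles $\rho(P)$ on the whole of $\MM$. We construct sections of their multiples for $P\in\ma{E}$, and show that there are none for $P\notin\ma{E}$.

\subsection{The map $\rho$}\label{defrho}
Let $\ma{F}$ be a flat family of sheaves on $S$ over $T$, and $\mathfrak{c}$ a class in the Grothendieck group $K(S)$. The line bundle $\lambda_{\ma{F}}(\mathfrak{c}):=\det R\pi_*(\ma{F}\otimes\mathfrak{c})\in\Pic(T)$ is additive in $\ma{F}$ and in $\mathfrak{c}$, and commutes with base change. Twisting $\ma{F}$ by $N\in\Pic(T)$ multiplies it by $N^{\otimes\chi([\ma{F}_t]\cdot\mathfrak{c})}$ \cite[Lemma 8.1.2]{HL}.

As $S$ is rational, $(\rk,c_1,\chi)$ identifies $K(S)$ with $\Z\oplus\Pic(S)\oplus\Z$. For $P\in\Pic(S)$, let $\mathfrak{u}(P)$ be the class with invariants $(0,-2P,-K\cdot P)$. By Riemann--Roch, for every sheaf $A$ on $S$,
\begin{equation}\label{chi}
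\chi\bigl([A]\cdot\mathfrak{u}(P)\bigr)=-P\cdot\bigl(2c_1(A)+\rk(A)K\bigr).
\end{equation}
Define a homomorphism
$$\rho\colon\Pic(S)\la\Pic(\MM),\qquad\rho(P):=\lambda_{\ma{U}}(\mathfrak{u}(P)).$$
Its restriction to $M_L$ is by definition the determinant map of \cite[\S4]{CCF}, and we denote it by the same letter. Since \eqref{chi} vanishes for $A$ admissible, the pull-back of $\rho(P)$ under the morphism $T\to\MM$ given by a family $\ma{F}$ is $\lambda_{\ma{F}}(\mathfrak{u}(P))$. For the family \eqref{univext}, formula \eqref{chi} with $A=\ol_S(-K-B)$ yields
\begin{equation}\label{degree}
\rho(P)_{|\pr_\xi}\cong\ol_{\pr_\xi}(P\cdot\xi).
\end{equation}

\begin{proposition}\label{sections}
Let $P\in\Pic(S)$.
\begin{enumerate}[$(a)$]
\item If $[F]\in\MM$ and $P\in\sigma(F)$, then for some $m>0$ there is a section of $\rho(mP)$ on $\MM$ which does not vanish at $[F]$.
\item If $\ma{C}\subset\ma{E}$ is a chamber and $P\in\overline{\ma{C}}$, then for some $m>0$ the sections in $H^0(\MM,\rho(mP))$ have no common zero on $M_{\ma{C}}$.
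\end{enumerate}
\end{proposition}
\begin{proof}
Let $C$ be a conic. The bundle $\ma{V}:=\ma{U}\otimes\omega_C$ on $C\times\MM$ has Euler characteristic $0$ on the fibers of $\pi$. For an effective divisor $A$ of large degree on $C$, the complex $R\pi_*\ma{V}$ is represented by the map $\pi_*\ma{V}(A)\to\pi_*(\ma{V}(A)_{|A\times\MM})$ between vector bundles of the same rank. Its determinant is a section of $\lambda_{\ma{U}}(-[\omega_C])$, which is non-zero at $[F]$ exactly when $F\otimes\omega_C$ has no cohomology. The class $[\omega_C]$ has invariants $(0,C,-1)$, so $\mathfrak{u}(C)=-2[\omega_C]$. The square of the determinant is therefore a section $\theta_C$ of $\rho(C)$. By Lemma \ref{RR}$(c)$, it does not vanish at $[F]$ if $C\in\sigma(F)$.

In the situation of $(a)$, Th.~\ref{key} gives $mP=\sum_Ca_CC$ with integers $m>0$ and $a_C\geq0$, the sum being over the conics in $\sigma(F)$. Then $\prod_C\theta_C^{a_C}$ is the required section. Part $(b)$ follows by quasi-compactness, since $\overline{\ma{C}}\subseteq\sigma(F)$ for every $[F]\in M_{\ma{C}}$.
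\end{proof}

\begin{proposition}\label{effective}
Let $P\in\Pic(S)$. If $\rho(P)$ has a non-zero section $s$ on $\MM$, then $P\in\ma{E}$.
\end{proposition}
\begin{proof}
By Prop.~\ref{codim} we can choose $[F]$ lying in $M_{\ma{C}}$ for all chambers $\ma{C}\subset\ma{E}$, and such that $s([F])\neq0$. Then $\ma{E}\subseteq\sigma(F)$, and $[F]\in\pr_{2h+K}$ for every cubic $h$ by Prop.~\ref{P4}. By \eqref{degree} we get $P\cdot(2h+K)\geq0$. As $\ma{E}=\ma{E}'$, it remains to show that $P\cdot\ell\geq0$ for every $(-1)$-curve $\ell$.

Choose a cubic $h$ with $\ell=e_1$. Pushing out the extension $[F]\in\pr_{2h+K}$ along the inclusion $\ol_S(-K-h)\subset\ol_S(-K-h+\ell)$, we get an extension
$$0\la\ol_S(-K-h+\ell)\la G\la\ol_S(h)\la0$$
with $F\subset G$. Both line bundles have degree $0$ on $\ell$, so $G/F\cong\ol_\ell$ and $G_{|\ell}\cong\ol_\ell^{\oplus2}$. The surjections $G\to\ol_\ell$ are thus parametrized by $\pr^1$, and give an exact sequence on $S\times\pr^1$:
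\begin{equation}\label{hecke}
0\la\ma{F}\la G\boxtimes\ol_{\pr^1}\la\ol_\ell\boxtimes\ol_{\pr^1}(1)\la0.
\end{equation}
Here $\ma{F}$ is a family of vector bundles $F_t$. One of them is $F$, so all are admissible.

We claim that $[F_t]\in\MM$ for every $t$. Since $F_t$ and $F$ agree outside $\ell$, the sets $\Xi(F_t)$ and $\Xi(F)$ agree modulo $\Z\ell$. So every $\xi\in\Xi(F_t)$ is non-negative on $\ma{E}\cap\ell^\perp$. This cone spans $\ell^\perp$, as it contains the conics $C_2,\dotsc,C_8$ and $2h-e_2-e_3-e_4-e_5$. Moreover $\xi$ is not a multiple of $\ell$, as $\xi\cdot e_2$ is odd. Hence a class $L$ in the relative interior of $\ma{E}\cap\ell^\perp$ has $L\cdot\xi>0$ for all $\xi\in\Xi(F_t)$. By Lemma \ref{Xi}$(c)$, $\sigma(F_t)$ contains all ample classes close to $L$, which proves the claim.

We obtain a morphism $\pr^1\to\MM$ through $[F]$. By \eqref{hecke} and \eqref{chi}, the pull-back of $\rho(P)$ has degree $-\chi([\ol_\ell]\cdot\mathfrak{u}(P))=2P\cdot\ell$. The pull-back of $s$ is non-zero, so $P\cdot\ell\geq0$.
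\end{proof}

\section{The stability fan and the Mori chamber decomposition}\label{secfan}
\subsection{Mori dream spaces}\label{MDS}
Let $M$ be a smooth projective rational variety, so that $\Pic(M)=H^2(M,\Z)$. A birational map $\ph\colon M\dashrightarrow M'$ to a normal, $\mathbb{Q}$-factorial projective variety is \emph{contracting} if $\ph^{-1}$ contracts no divisor, and a \emph{pseudo-isomorphism} if moreover $\ph$ contracts no divisor. By definition \cite[Def.~1.10]{HK}, $M$ is a Mori dream space if there are finitely many pseudo-isomorphisms $\ph_i\colon M\dashrightarrow M_i$, including the identity, such that each $\Nef(M_i)$ is generated by finitely many semiample classes, and $\Mov(M)=\bigcup_i\ph_i^*\Nef(M_i)$.

In this case $\MCD(M)$ is a fan with support $\Eff(M)$, whose maximal cones are the full-dimensional cones
$$\Sigma_\ph:=\ph^*\Nef(M')+\R_{\geq0}E_1+\cdots+\R_{\geq0}E_r.$$
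Here $\ph\colon M\dashrightarrow M'$ runs over the contracting birational maps, and $E_1,\dotsc,E_r$ are the prime divisors contracted by $\ph$; see \cite[Prop.~1.11]{HK} and \cite[\S2]{Okawa}.

\subsection{Setting}
From now on $\ma{C}_0\subset\Pi$ is a chamber, and $M:=M_{\ma{C}_0}$. By \ref{chambers} and \ref{glue}, every moduli space in Th.~\ref{main} has this form. By Prop.~\ref{codim}, $M$ is a smooth projective rational $4$-fold, whose complement in the smooth scheme $\MM$ has codimension at least $2$. Therefore
\begin{equation}\label{hartogs}
H^0(M,\rho(P))=H^0(\MM,\rho(P))\quad\text{for every }P\in\Pic(S).
\end{equation}
For a chamber $\ma{C}\subset\ma{E}$, the identity of $M\cap M_{\ma{C}}$ gives a birational map $\ph_{\ma{C}}\colon M\dashrightarrow M_{\ma{C}}$. Since $M_{\ma{C}}\smallsetminus M$ has codimension at least $2$, this map is contracting, it contracts exactly the prime divisors contained in $M\smallsetminus M_{\ma{C}}$, and it pushes $\rho(P)_{|M}$ forward to $\rho(P)_{|M_{\ma{C}}}$. If $\ma{C}\subset\Pi$, it is a pseudo-isomorphism.

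\begin{proposition}\label{iso}
We have the following:
\begin{enumerate}[$(a)$]
\item $\rho\colon H^2(S,\R)\to H^2(M,\R)$ is an isomorphism;
\item $\rho(\ma{E})=\Eff(M)$;
\item $\rho(\overline{\ma{C}}_0)=\Nef(M)$, and this cone is generated by finitely many semiample classes;
\item $\rho(\Pi)=\Mov(M)$, and $M$ is a Mori dream space.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ If $\rho(P)$ is trivial on $M$, then $\pm P\in\ma{E}\subset\Nef(S)$ by \eqref{hartogs} and Prop.~\ref{effective}, so $P=0$. Thus $\rho$ is injective, and it suffices to show that $\rk\Pic(M)\leq9$.

Fix a cubic $h$. For a conic $C$ we have $(-K+5h)\cdot(2C+K)=10\,h\cdot C-12$, so $2C+K$ is negative on $\ma{C}_h$ only for $C=C_1,\dotsc,C_8$. As $\ma{C}_h\subset\ma{E}'$, Prop.~\ref{codim}$(a)$ and \eqref{table} show that $M\smallsetminus M_{\ma{C}_h}$ contains at most $8$ prime divisors. Moreover $M\cap M_{\ma{C}_h}$ is open in $\pr^4$, so its Picard group is cyclic. Hence $\rk\Pic(M)\leq9$.

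$(b)$ By $(a)$, every line bundle on $M$ has a positive multiple of the form $\rho(P)$. So $\Eff(M)\subseteq\rho(\ma{E})$ by \eqref{hartogs} and Prop.~\ref{effective}. The reverse inclusion follows from Prop.~\ref{sections}$(b)$.

$(c)$ By Prop.~\ref{sections}$(b)$, $\rho(\overline{\ma{C}}_0)$ is generated by finitely many semiample classes. If $\Nef(M)$ were larger, its interior would contain $\rho(L)$ for some $L$ on the boundary of $\ma{C}_0$. By $(b)$, $L$ is interior to $\ma{E}$, hence ample on $S$. So $L\cdot\xi=0$ for a wall class $\xi$, which we take positive on $\ma{C}_0$. Since $\ma{C}_0\subset\Pi\subseteq\ma{E}'$, this class is not of the form $-2C-K$ or $-2h-K$, so $\dim\pr_\xi\geq1$. By Lemma \ref{special} and \eqref{degree}, a line in $\pr_\xi$ gives a curve in $M$ on which the ample class $\rho(L)$ has degree $0$, a contradiction.

$(d)$ Applying $(c)$ to all chambers $\ma{C}\subset\Pi$, we get
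$$\rho(\Pi)=\bigcup_{\ma{C}\subset\Pi}\ph_{\ma{C}}^*\Nef(M_{\ma{C}})\subseteq\Mov(M).$$
Conversely, suppose that the base locus of $\rho(P)$ has codimension at least $2$ in $M$. Then $P$ is nef by $(b)$. By \eqref{hartogs} and Prop.~\ref{codim}$(c)$, the base locus of $\rho(P)$ in $\MM$ has dimension at most $2$, so it does not contain $\pr_{2C+K}\cong\pr^3$ for any conic $C$. Hence $P\cdot(2C+K)\geq0$ by \eqref{degree}, and $P\in\Pi$. Thus the inclusion above is an equality, and $M$ satisfies the definition in \ref{MDS}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
After Prop.~\ref{iso}, we only have to compare the two fans. For a chamber $\ma{C}\subset\ma{E}$, let $\Sigma_{\ma{C}}$ be the maximal cone of $\MCD(M)$ given by $\ph_{\ma{C}}$. We first show that
\begin{equation}\label{inclusion}
\rho(\overline{\ma{C}})\subseteq\Sigma_{\ma{C}}.
\end{equation}
Let $P\in\overline{\ma{C}}$ be integral. On each prime divisor $E_i\subset M$ contracted by $\ph_{\ma{C}}$, pick a point $x_i$ where $\ph_{\ma{C}}$ is defined. By Prop.~\ref{sections}$(b)$, some $\rho(mP)$ has a non-zero section on $\MM$ which vanishes at none of the points $\ph_{\ma{C}}(x_i)\in M_{\ma{C}}$. Let $D$ and $D'$ be its divisors on $M$ and on $M_{\ma{C}}$. They agree on $M\cap M_{\ma{C}}$, so $D-\ph_{\ma{C}}^*D'$ is supported on $\bigcup_iE_i$. It is effective, because $\ph_{\ma{C}}^*D'$ contains no $E_i$. As $D'$ is nef, we get \eqref{inclusion}.

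Now let $\Sigma$ be any maximal cone of $\MCD(M)$, and let $\Omega$ be the interior of $\rho^{-1}(\Sigma)$. It is an open convex subset of $\ma{E}$, so it consists of ample classes. We claim that it meets no wall.

Suppose that $L\in\Omega$ is orthogonal to a wall class $\xi$. Choose the sign of $\xi$ so that $\dim\pr_\xi\geq2$, and choose a chamber $\ma{C}$ on which $\xi$ is positive, with $L\in\overline{\ma{C}}$. Then $\ma{C}$ meets $\Omega$, so $\ma{C}\subset\ma{E}$, and $\Sigma_{\ma{C}}=\Sigma$ by \eqref{inclusion}. The linear map $(\ph_{\ma{C}})_*\colon H^2(M,\R)\to H^2(M_{\ma{C}},\R)$ is surjective, hence open, and it sends $\Sigma$ to $\Nef(M_{\ma{C}})$. Therefore $\rho(L)_{|M_{\ma{C}}}$ is ample. But by Lemma \ref{special} and \eqref{degree} it has degree $0$ on the lines of $\pr_\xi\subset M_{\ma{C}}$. This contradiction proves the claim.

Hence $\Omega$ lies in a single chamber $\ma{C}\subset\ma{E}$, and $\Sigma\subseteq\rho(\overline{\ma{C}})\subseteq\Sigma_{\ma{C}}$. Since $\Sigma$ is maximal, we get $\Sigma=\rho(\overline{\ma{C}})=\Sigma_{\ma{C}}$. Every chamber in $\ma{E}$ arises in this way, because the cones $\Sigma$ cover $\Eff(M)=\rho(\ma{E})$. Thus $\rho$ matches the maximal cones of $\ST(S)$ with those of $\MCD(M)$, and hence also their faces.
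\end{proof}

The same tools give a modular description of the stable base loci; for their description on $X$ in terms of Weyl cycles, see \cite{BDPS}.

\begin{corollary}
Let $P\in\Pic(S)$ be nef. The stable base locus of $\rho(P)$ on $M$ is the set of bundles which are not $\mu_P$-semistable.
\end{corollary}
\begin{proof}
Let $[F]\in M$. If $P\in\sigma(F)$, apply Prop.~\ref{sections}$(a)$. Otherwise $P\cdot\xi<0$ for some $\xi\in\Xi(F)$. This class is positive on $\ma{C}_0$, so it vanishes on an ample class, and $[F]\in\pr_\xi$. As in the proof of Prop.~\ref{iso}$(c)$ we have $\dim\pr_\xi\geq1$. By \eqref{hartogs} and \eqref{degree}, every section of $\rho(mP)$ with $m>0$ vanishes at $[F]$.
\end{proof}

\end{document}
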